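\documentclass[titlepage,11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\bbox{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newtheorem{thm}{}[section]

\title{Distant kernels that dominate half a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A stable set in a digraph is a {\em $k$-kernel} if every vertex can be reached from it in at most $k$ steps.
Spiro conjectured that, for each $k\ge 2$, every digraph has a $k$-kernel that together with its out-neighbours contains half the
vertices. For $k=2$ this is equivalent to the small quasi-kernel conjecture of Erd\H{o}s and Sz\'ekely, and for larger $k$ the
best fraction known was $1/3$.

First, we show that Spiro's conjecture is asymptotically true: in every digraph, a fraction $1/2-10/k$ can be attained.
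The constant $1/2$ is best possible.

Second, we show that every digraph has a random stable set from which each vertex has distance more than $j$ with probability at
most $2^{-j}$. It follows that the conjecture holds exactly when $k\ge 3\log_2(\Delta+1)+3$, where $\Delta$ is the maximum
out-degree, and also when $k$ exceeds the stability number.

Third, the case $k=2$ remains open, and we show that no positive fraction can be guaranteed there using only the 2-kernels
given by the construction of Chv\'atal and Lov\'asz.
\end{abstract}

\section{Introduction}
Digraphs in this paper are finite, and have neither loops nor parallel edges, although two vertices may be joined by an edge in each
direction. We write $|G|$ for the number of vertices of a digraph $G$, and call a set of vertices {\em stable} if no two of its
members are joined. For $X\subseteq V(G)$ and $v\in V(G)$, let $d_G(X,v)$ be the length of a shortest directed path from $X$ to $v$
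(infinite if there is none), and let $N^+[X]$ be the set of all $v$ with $d_G(X,v)\le 1$. Following~\cite{nss}, we say that $X$
{\em $k$-covers} a set $Y$ if $d_G(X,y)\le k$ for all $y\in Y$. A stable set that $k$-covers $V(G)$ is a {\em $k$-kernel}.

Chv\'atal and Lov\'asz~\cite{chvatal} proved that every digraph has a 2-kernel. The main question about 2-kernels was raised by
P.~L.~Erd\H{o}s and Sz\'ekely~\cite{erdos} in 1976:
\begin{thm}\label{smallconj}
{\bf The small quasi-kernel conjecture:} If every vertex of a digraph $G$ has an in-neighbour, then some 2-kernel of $G$ has at most
$|G|/2$ vertices.
\end{thm}
This is known for some special classes. For instance, Kostochka, Luo and Shan~\cite{kls} proved it for 4-colourable digraphs, and
Nguyen, Scott and Seymour~\cite{nss} for oriented graphs that can be partitioned into a tournament and a stable set.
Recent progress on general digraphs has come from a related problem of Spiro~\cite{spiro}:
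\begin{thm}\label{largeconj}
{\bf Conjecture:} For each integer $k\ge 2$, every digraph $G$ has a $k$-kernel $K$ with $|N^+[K]|\ge |G|/2$.
\end{thm}
Regular tournaments show that the constant $1/2$ cannot be increased, for any $k$. Spiro showed that \ref{smallconj} implies the
case $k=2$ of \ref{largeconj}, and Ai, Gutin, Liu and Meng~\cite{aglm} proved the converse. When $k=2$, the best lower bound on
$|N^+[K]|$ has order $|G|^{3/4}$. It is due to Wang and Chen~\cite{wangchen}, who improved results of Rutschmann~\cite{rutschmann} and
Spiro~\cite{spiro2}. When $k\ge 3$, Spiro~\cite{spiro} obtained $|G|/3$, and as far as we know, no better constant has been proved for
any fixed $k$.

We do not settle \ref{smallconj}, nor improve the bound of Wang and Chen. Our main result, proved in section \ref{sec:large}, is that
\ref{largeconj} is asymptotically true as $k$ grows, with an error independent of the digraph. It holds with weights. A {\em weighting}
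of $G$ is a map $f$ from $V(G)$ to the non-negative reals, and $f(X)$ means $\sum_{v\in X}f(v)$.
\begin{thm}\label{mainthm}
For each integer $k\ge 2$, every digraph $G$ and every weighting $f$ of $G$, there is a $k$-kernel $K$ with
$$f(N^+[K])\ge \left(\frac12-\frac{10}{k}\right)f(V(G)).$$
\end{thm}

Our second result keeps the constant $1/2$ exactly. Conjecture \ref{smallconj} implies the weighted form of the case $k=2$ of
\ref{largeconj} (see~\cite{nss}). By the minimax theorem, that form asks for a random stable set from which each vertex has distance at most one
with probability at least $1/2$, and never has distance more than two. We can achieve the first condition, with larger distances
being exponentially unlikely:
\begin{thm}\label{tailthm}
Every digraph $G$ has a random stable set $X$ such that $\Prob(d_G(X,v)>j)\le 2^{-j}$ for every vertex $v$ and every integer $j\ge 1$.
\end{thm}
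In section \ref{sec:random} we prove a slight strengthening of this, and deduce:
\begin{thm}\label{exactthm}
Let $G$ be a digraph with maximum out-degree $\Delta$, whose largest stable set has size $\alpha$. If $k$ is an integer with
$$k\ge \min\left(3\log_2(\Delta+1)+3,\ \alpha+1\right),$$
then $G$ has a $k$-kernel $K$ with $|N^+[K]|\ge |G|/2$.
\end{thm}
In particular, every digraph $G$ satisfies \ref{largeconj} with $k$ logarithmic in $|G|$.

Our third result concerns $k=2$. Suppose that $A\subseteq V(G)$ 1-covers $V(G)$ and induces an acyclic subdigraph. That subdigraph
has a unique 1-kernel~\cite{neumann}, which is a 2-kernel of $G$; let us call the 2-kernels that arise in this way {\em standard}.
The proof of Chv\'atal and Lov\'asz produces standard 2-kernels. The bounds of~\cite{rutschmann,spiro2,wangchen} are obtained by
iterating the inductive step of that proof, and the step preserves standardness. In section \ref{sec:standard} we show that standard
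2-kernels cannot give a linear bound:
\begin{thm}\label{standardthm}
For every $\varepsilon>0$ there is a non-null tournament $G$ in which every standard 2-kernel $K$ satisfies $|N^+[K]|\le \varepsilon|G|$.
\end{thm}

\section{Large $k$-kernels}\label{sec:large}

For a vertex $v$, we denote its sets of out-neighbours and in-neighbours by $N^+(v)$ and $N^-(v)$, and write
$N^-[v]=N^-(v)\cup\{v\}$. The subdigraph induced on $X$ is $G[X]$, and $G\setminus X$ is $G[V(G)\setminus X]$. Let $G_v$ be obtained from $G$ by
deleting $v$ and all its in- and out-neighbours. Two disjoint sets are {\em anticomplete} if there is no edge between them in either
direction.

If there is no restriction on distances, half the weight is easy to obtain. The following is in~\cite{spiro} for constant weightings
(see also~\cite{hlnt}), and we include the proof for completeness.
\begin{thm}\label{half}
For every weighting $f$ of a digraph $G$, there is a stable set $Y$ with $f(N^+[Y])\ge f(V(G))/2$.
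\end{thm}
\Proof
We use induction on $|G|$, and may assume that $f(V(G))>0$. Since
$$\sum_{v\in V(G)}f(v)\left(f(N^+(v))-f(N^-(v))\right)=0,$$
some vertex $v$ satisfies $f(N^+(v))\ge f(N^-(v))$. Then $N^+[\{v\}]$ has at least half the weight of $V(G)\setminus V(G_v)$, and we
may add $v$ to the stable set given by the inductive hypothesis for $G_v$. This proves \ref{half}.~\bbox

We will show that, more generally, whatever fraction of the weight can be 1-covered by stable sets can almost be 1-covered by a
$k$-kernel. By \ref{half}, the case $\theta=1/2$ of the next statement is \ref{mainthm}.
\begin{thm}\label{transfer}
Let $f$ be a weighting of a digraph $G$, and let $0\le\theta\le 1$. Suppose that every $A\subseteq V(G)$ has a stable subset $Y$ with
$f(N^+[Y]\cap A)\ge \theta f(A)$. Then for every integer $k\ge 2$, there is a $k$-kernel $K$ of $G$ with
$$f(N^+[K])\ge (1-20/k)\theta f(V(G)).$$
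\end{thm}
The proof grows a ball until its boundary is light, a technique due to Awerbuch~\cite{awerbuch}, and used for digraphs by
Seymour~\cite{seymour} among others. Usually it gives balls of logarithmic radius, which is too large for us. But if the ball has large
radius, then most of its weight is near the boundary. We can then afford to cover the inner part with a smaller value of $k$, and that
takes care of all the distances in the outer part.

\bigskip

\noindent{\bf Proof of \ref{transfer}.}\ \
The hypothesis passes to induced subdigraphs, and we proceed by induction on $|G|$, for all $k$ simultaneously. We may assume that $G$ is
non-null. Since $G$ has a 2-kernel, we may also assume that $k\ge 21$. Define
$$j=\lfloor k/4\rfloor,\qquad h=k-2j-1,\qquad \eta=\frac{1}{5j}+\frac4h.$$
Thus $j\ge 5$ and $h\ge 10$, and so $\eta<1$. Since $j\ge (k-3)/4$ and $h\ge (k-2)/2$, we have
$$\frac2j+\eta\le \frac{44}{5(k-3)}+\frac{8}{k-2}\le \frac{84}{5(k-3)}\le \frac{20}{k}.$$
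For $A\subseteq V(G)$, let $Y(A)$ be a maximal stable subset of $A$ with $f(N^+[Y(A)]\cap A)\ge \theta f(A)$. Thus $Y(A)$ is nonempty
whenever $A$ is nonempty.

Choose a vertex $r$, and for $i\ge 0$ let $B_i$ be the set of all $v$ with $d_G(\{r\},v)\le i$. These sets are eventually all equal,
so we may choose $\rho\ge 0$ minimum such that
$$f(B_{\rho+1})\le (1+2/j)f(B_\rho).$$
Let $B=B_\rho$ and $C=B_{\rho+1}$. By the inductive hypothesis, $G\setminus C$ has a $k$-kernel $K'$ with
$$f(N^+[K']\setminus C)\ge (1-20/k)\theta f(V(G)\setminus C).$$
Let $D=B\setminus N^+[K']$. Every out-neighbour of a vertex in $B$ belongs to $C$, and so $D$ is anticomplete to $K'$.
Let us say that a stable set $X\subseteq D$ is {\em good} if $K'\cup X$ $k$-covers $C$, and
$$f(N^+[K'\cup X]\cap B)\ge (1-\eta)\theta f(B).$$
\\
(1) {\em If $\rho\le 2j$ then there is a good set.}
\\
\\
For $i\ge 0$, let $A_i$ be the set of all $v\in D$ with $d_G(\{v\},r)\le i$. The sets $A_{i+1}\setminus A_i\;(0\le i<h)$ are
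disjoint subsets of $B$, and so one of them, say $Z=A_{i+1}\setminus A_i$, satisfies $f(Z)\le f(B)/h$. Let
$$X_1=Y(A_i),\qquad D'=D\setminus (A_{i+1}\cup N^+[X_1]),\qquad X_2=Y(D').$$
Every vertex of $D$ with an out-neighbour in $A_i$ belongs to $A_{i+1}$. Hence $D'$ is anticomplete to $X_1$, and $X=X_1\cup X_2$ is stable.

If $r\notin D$, then $K'$ 1-covers $\{r\}$. If $r\in D$, then $A_i$ is nonempty, and therefore so is $X_1$, and $X_1$ $h$-covers $\{r\}$.
Since $\{r\}$ $(2j+1)$-covers $C$, and $h+2j+1=k$, it follows in both cases that $K'\cup X$ $k$-covers $C$.

The set $N^+[K'\cup X]$ contains at least a fraction $\theta$ of the weight of each of $A_i$ and $D'$, and it contains every vertex of
$B\setminus(A_i\cup D'\cup Z)$. Consequently
$$f(N^+[K'\cup X]\cap B)\ge \theta(f(B)-f(Z))\ge (1-1/h)\theta f(B),$$
and so $X$ is good. This proves (1).
\\
\\
(2) {\em If $\rho>2j$ then there is a good set.}
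\\
\\
From the minimality of $\rho$, we have $f(B_{i+1})>(1+2/j)f(B_i)$ for $0\le i<\rho$. Since $(1+2/j)^j\ge (7/5)^5>5$, it follows that
$f(B_{\rho-j})\le f(B)/5$. The sets $B_{i+1}\setminus B_i\;(\rho-2j\le i<\rho-j)$ are disjoint subsets of $B_{\rho-j}$, and so one of
them, say $Z=B_{i+1}\setminus B_i$, satisfies $f(Z)\le f(B)/(5j)$. Let
$$X_1=Y(D\setminus B_{i+1}),\qquad D'=(D\cap B_i)\setminus N^+[X_1].$$
Every out-neighbour of a vertex in $B_i$ belongs to $B_{i+1}$, and so $D'$ is anticomplete to $X_1$. Since $f(B_{i+1})>f(B_i)$, the set
$Z$ is nonempty, and hence $|D'|<|G|$. We may therefore apply the inductive hypothesis to $G[D']$, with $h$ in place of $k$, and we obtain
an $h$-kernel $X_2$ of $G[D']$ with
$$f(N^+[X_2]\cap D')\ge (1-20/h)\theta f(D').$$

The set $X=X_1\cup X_2$ is stable. Every vertex of $B_i$ belongs to $D'$ or to $N^+[K'\cup X_1]$, and so $K'\cup X$ $h$-covers $B_i$.
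Moreover, $B_i$ $(2j+1)$-covers $C$, because $\rho+1-i\le 2j+1$. Thus $K'\cup X$ $k$-covers $C$.

Each vertex of $B$ that is in none of $D\setminus B_{i+1}$, $D'$ and $Z$ belongs to $N^+[K'\cup X]$. Since
$f(D')\le f(B_{\rho-j})\le f(B)/5$, we deduce that
$$f(N^+[K'\cup X]\cap B)\ge \theta\left(f(B)-f(Z)-\frac{20}{h}f(D')\right)\ge (1-\eta)\theta f(B),$$
and so $X$ is good. This proves (2).

\bigskip

By (1) and (2), there is a good set $X$. Then $K=K'\cup X$ is stable, and $k$-covers both $C$ and $V(G)\setminus C$, so it is a
$k$-kernel. Since $f(B)\ge (1-2/j)f(C)$, we have
$$f(N^+[K]\cap C)\ge (1-\eta)(1-2/j)\theta f(C)\ge (1-20/k)\theta f(C).$$
Adding this to the inequality satisfied by $K'$ gives the result. This proves \ref{transfer}, and hence \ref{mainthm}.~\bbox

\section{A random stable set}\label{sec:random}

In this section we prove \ref{tailthm} and \ref{exactthm}. We need the following, which is the minimax theorem~\cite{neumann} applied
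to the matrix $A-A^T$, where $A$ is the adjacency matrix of $G$. (This matrix is skew-symmetric, so the corresponding game has value zero.)
\begin{thm}\label{game}
For every non-null digraph $G$ there is a probability distribution $p$ on $V(G)$ such that $p(N^-(v))\ge p(N^+(v))$ for every vertex $v$.
\end{thm}
Harutyunyan, Le, Newman and Thomass\'e~\cite{hlnt} combined such a distribution with induction on the digraphs $G_v$, to bound the
fractional domination number. We will follow the same pattern, except that before each random choice we delete the vertices whose
in-neighbourhoods are not minimal, a reduction also used in~\cite{nss}. It is this that gives control over distances.
The second statement below is \ref{tailthm}.
\begin{thm}\label{tail}
Every digraph $G$ has a random stable set $X$ such that, for every vertex $v$:
\begin{itemize}
\item $\Prob(d_G(X,v)=1)\ge \Prob(d_G(X,v)\ge 2)$;
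\item $\Prob(d_G(X,v)>j)\le 2^{-j}$ for every integer $j\ge 1$; and
\item $d_G(X,v)\le |X|+1$ in every outcome.
\end{itemize}
\end{thm}
\Proof
We use induction on $|G|$, and may assume that $G$ is non-null.
\\
\\
(1) {\em We may assume that $N^-[v]\not\subseteq N^-[u]$, for all distinct vertices $u,v$.}
\\
\\
Suppose that $N^-[v]\subseteq N^-[u]$, where $u\ne v$. Let $H=G\setminus\{u\}$, and let $X$ be given by the inductive hypothesis for $H$.
For each $w\in V(H)$ we have $d_G(X,w)\le d_H(X,w)$, with equality if either side is at most one; so the three statements hold for $w$ in
$G$. Now $v$ is an in-neighbour of $u$, and so is every in-neighbour of $v$ in $H$. Consequently
$$1\le d_G(X,u)\le \max(1,d_H(X,v)).$$
This gives the second and third statements for $u$, and the first follows from the second with $j=1$. This proves (1).
\\
\\
(2) {\em If $u\in N^+(v)$, then either $d_G(\{u\},v)\le 2$, or $v$ has an in-neighbour in $G_u$.}
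\\
\\
By (1), there exists $y\in N^-[v]\setminus N^-[u]$. Since $v\in N^-(u)$, it follows that $y\ne v$, and so $y$ is an in-neighbour of $v$.
If $y\in N^+(u)$ then $d_G(\{u\},v)\le 2$, and otherwise $y\in V(G_u)$. This proves (2).

\bigskip

Let $p$ be as in \ref{game}, and choose a vertex $u$ with distribution $p$. Given $u$, let $X_u$ be the random stable set provided by
the inductive hypothesis for $G_u$, and let $X=\{u\}\cup X_u$. Then $X$ is stable. Fix a vertex $v$, and let
$$a=p(N^-(v)),\qquad b=p(N^+(v)\setminus N^-(v));$$
thus $b\le a$.

Conditional on $u$, the quantity $\Prob(d_G(X,v)=1)-\Prob(d_G(X,v)\ge 2)$ equals one if $u\in N^-(v)$, and equals zero if $u=v$.
It is non-negative if $v\in V(G_u)$, by induction, and it is at least $-1$ in the remaining case. So its average is at least $a-b\ge 0$,
and the first statement holds.

Let $j\ge 1$. Conditional on $u$, the probability that $d_G(X,v)>j$ is zero if $u\in N^-[v]$, and at most $2^{-j}$ if $v\in V(G_u)$.
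In the remaining case it is at most $2^{1-j}$. This is trivial when $j=1$, and when $j\ge 2$ it follows from (2) and the inductive
hypothesis, applied to an in-neighbour of $v$ in $G_u$ with $j-1$ in place of $j$. Hence
$$\Prob(d_G(X,v)>j)\le (1-a-b)2^{-j}+b\,2^{1-j}\le 2^{-j},$$
and the second statement holds.

Finally, if $u\in N^-[v]$ then $d_G(X,v)\le 1$; if $v\in V(G_u)$ then $d_G(X,v)\le |X_u|+1$; and otherwise
$d_G(X,v)\le |X_u|+2$, by (2) and induction. So the third statement holds. This proves \ref{tail}.~\bbox

The first statement of \ref{tail} says that, on average, $X$ 1-covers slightly more than half the vertices. We can spend the surplus
on repairing the few vertices that are far from $X$. This gives \ref{exactthm}, which we restate:
\begin{thm}\label{exactthm2}
Let $G$ be a digraph with maximum out-degree $\Delta$, whose largest stable set has size $\alpha$. If $k$ is an integer with
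$k\ge \min(3\log_2(\Delta+1)+3,\ \alpha+1)$, then $G$ has a $k$-kernel $K$ with $|N^+[K]|\ge |G|/2$.
\end{thm}
\Proof
Let $n=|G|$, and let $X$ be as in \ref{tail}. By the first statement of \ref{tail}, each vertex $v$ belongs to $N^+[X]$ with
probability at least $(1+\Prob(v\in X))/2$, and so
$$\Exp|N^+[X]|\ge n/2+\Exp|X|/2.$$
By the third, $X$ is always an $(\alpha+1)$-kernel, and the result follows if $k\ge\alpha+1$. We may therefore assume that
$2^k\ge 8(\Delta+1)^3$, and in particular $k\ge 3$. Since $|N^+[X]|\le(\Delta+1)|X|$, the inequality above implies that
$\Exp|X|\ge n/(2(\Delta+1))$, and hence
$$\Exp|N^+[X]|\ge \frac n2+\frac{n}{4(\Delta+1)}.$$

Let $U$ be the set of all $v$ with $d_G(X,v)\ge k$; thus $\Exp|U|\le 2^{1-k}n$. Let $F$ be a 2-kernel of $G[U]$, let
$X'=X\cap N^+[F]$, and let $K=F\cup (X\setminus X')$. There is no edge from $X$ to $U$, and so $K$ is stable. It 2-covers $U$; and it
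1-covers $X$, and therefore $k$-covers $V(G)\setminus U$. So $K$ is a $k$-kernel.

Every vertex of $N^+[X]\setminus N^+[K]$ is an out-neighbour of a vertex in $X'$, and $|X'|\le \Delta|U|$. Consequently
$$\Exp|N^+[K]|\ge \Exp|N^+[X]|-\Delta^2\,\Exp|U|\ge \frac n2+\frac{n}{4(\Delta+1)}-\frac{\Delta^2n}{4(\Delta+1)^3}\ge \frac n2,$$
and so some outcome has $|N^+[K]|\ge n/2$. This proves \ref{exactthm2}.~\bbox

We do not know whether there is one value of $k$ for which \ref{largeconj} holds exactly in all digraphs.

\section{Standard 2-kernels}\label{sec:standard}

It remains to prove \ref{standardthm}. In a tournament, a standard 2-kernel consists of one vertex, the source of a transitive
subtournament that 1-covers everything. Such vertices form the {\em Banks set}~\cite{banks}, which has been studied in social choice
theory. Laffond, Laslier and Le Breton~\cite{laffond} showed that they may all have out-degree substantially less than the maximum, and
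tournaments with no large transitive subtournament were used for a related purpose in~\cite{brandt}. Let
$\ell(t)=\lfloor 2\log_2t\rfloor+1$, and let us say that a $t$-vertex tournament is {\em scrambled} if its transitive subtournaments
all have at most $\ell(t)$ vertices. We need a theorem of Erd\H{o}s and Moser~\cite{moser}:
\begin{thm}\label{moser}
For every integer $t\ge 1$ there is a scrambled tournament with $t$ vertices.
\end{thm}
Now we can prove \ref{standardthm}, in the following form:
\begin{thm}\label{standardthm2}
For every $\varepsilon>0$ there is a non-null tournament $G$ such that, if $A\subseteq V(G)$ 1-covers $V(G)$ and $G[A]$ is transitive
with source $a$, then $|N^+[\{a\}]|\le\varepsilon|G|$.
\end{thm}
\Proof
Choose $m$ with $\ell(m)\le \varepsilon m/2$, and let $W$ be a scrambled tournament with $m$ vertices. Let $\mathcal{C}$ be the set of
vertex sets of its non-null transitive subtournaments. Let $T$ be a scrambled tournament with $t$ vertices, let
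$s=|\mathcal{C}|\ell(t)$, and let $R$ be a scrambled tournament whose vertices are the subsets of $V(T)$ of size at most $s$.
For fixed $m$ we have $s=O(\log t)$ and $\ell(|R|)=O(\log^2t)$, since $|R|\le (t+1)^s$. So we may choose $t$ such that
$$s^2\ell(|R|)<t.$$

Let $D=\mathcal{C}\times V(T)\times V(R)$. We direct the edge between distinct members $(C,x,P)$ and $(C',x',P')$ of $D$ as follows:
\begin{itemize}
\item if $C=C'$ and $x\ne x'$, in the same way as the edge of $T$ between $x$ and $x'$;
\item if $C=C'$ and $x=x'$, in the same way as the edge of $R$ between $P$ and $P'$;
\item if $C\ne C'$, $x'\in P$ and $x\notin P'$, from $(C,x,P)$ to $(C',x',P')$.
\end{itemize}
These rules are consistent, and we direct the remaining edges arbitrarily. Choose an integer $N$ with $|D|\le \varepsilon mN/2$.
For each $w\in V(W)$ take a set $S_w$ of $N$ new vertices, forming an arbitrary tournament, and direct all edges between $S_w$ and
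$S_{w'}$ in the same way as the edge of $W$ between $w$ and $w'$. Finally, direct the edges between $(C,x,P)\in D$ and $S_w$ towards
$S_w$ if $w\in C$, and away from $S_w$ otherwise. This defines a tournament $G$. Let $A$ and $a$ be as in the theorem.
\\
\\
(1) {\em $a\in D$.}
\\
\\
Suppose not, and let $C$ be the set of all $w\in V(W)$ with $A\cap S_w\ne\emptyset$. Then $C\in\mathcal{C}$. Every member of $D$ with
first coordinate $C$ is an in-neighbour of $a$, and so none of them belongs to $A$.

Since $T$ is scrambled, at most $|\mathcal{C}|\ell(t)=s$ pairs occur as the first two coordinates of members of $A\cap D$. In particular,
the set $P$ of their second coordinates is a vertex of $R$. Since $R$ is scrambled, $|A\cap D|\le s\ell(|R|)$. Hence the union of the
third coordinates of the members of $A\cap D$ has size at most $s^2\ell(|R|)<t$, and we may choose $x\in V(T)$ outside this union.
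But then every vertex of $A$ is an out-neighbour of $(C,x,P)$, and so $A$ does not 1-cover $V(G)$, a contradiction. This proves (1).

\bigskip

By (1), $|N^+[\{a\}]|\le |D|+\ell(m)N\le \varepsilon mN\le \varepsilon|G|$. This proves \ref{standardthm2}.~\bbox

There is a corresponding obstruction for \ref{smallconj}. Take the tournament $G$ above, with $\varepsilon<1/2$; it has no source.
Give each of its vertices $\lceil 1/\varepsilon\rceil$ new out-neighbours, each with no other neighbour. Every standard 2-kernel $K$ of
the resulting digraph $H$ meets $V(G)$ in just one vertex $a$, which is as in \ref{standardthm2}. A 2-kernel of $H$ included in $K$ must
contain all the new vertices attached to vertices outside $N^+[\{a\}]$, and so it has at least $(1-2\varepsilon)|H|$ vertices. Thus, even
after discarding redundant vertices, standard 2-kernels cannot give a bound $(1-c)|H|$ with $c>0$ fixed.

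\end{document}
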